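\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capacity}{Cap}
\numberwithin{equation}{section}

\begin{document}

\title{Packing dimension and removability of singularities for higher order fractional Laplacian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which compact sets $\Sigma$ are removable for non-negative solutions of
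$$(-\Delta)^\gamma u=fu^p\quad\text{in }\R^n\setminus\Sigma,$$
where $0<\gamma<\frac n2$, $p>\frac n{n-2\gamma}$ and $f$ lies between two positive constants. When $\sin\pi\gamma<0$, for instance when $1<\gamma<2$, the answer depends on the packing dimension as well as on the Hausdorff dimension. No set with $\dim_P\Sigma>n-\frac{2\gamma}{p-1}$ is removable, and among sets of Hausdorff dimension zero this is the exact threshold. A set is removable for every $p$ if and only if $\dim_H\Sigma=0$ and $\dim_P\Sigma\le2\gamma$. It is removable for some $p$ if and only if $\dim_H\Sigma<n-2\gamma$ and $\dim_P\Sigma<n$. We also prove that, for sets of Assouad dimension below the same threshold, removability is equivalent to the vanishing of a Bessel capacity.
\end{abstract}

\section{Introduction and statement of results}

Let $0<\gamma<\frac n2$ and $p>\frac{n}{n-2\gamma}$, and let $\Sigma\subset\R^n$ be compact. Our subject is the equation
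\begin{equation}\label{eq}
(-\Delta)^\gamma u=fu^p\quad\text{in }\R^n\setminus\Sigma,
\end{equation}
with a measurable coefficient such that
\begin{equation}\label{f}
C^{-1}\le f\le C\quad\text{for some }C>0.
\end{equation}
Write $\jx=(1+|x|^2)^{1/2}$. A \emph{solution} is a function $u\ge0$ in $L^p_{loc}(\R^n\setminus\Sigma)$ with $\int_{\R^n}u\jx^{-n-2\gamma}dx<\infty$ and
\begin{equation}\label{weak}
\int_{\R^n}u(-\Delta)^\gamma\vp\,dx=\int_{\R^n}fu^p\vp\,dx\quad\text{for all }\vp\in C_c^\infty(\R^n\setminus\Sigma).
\end{equation}
We call $\Sigma$ \emph{removable} if, for every $f$ as in \eqref{f}, each solution belongs to $L^p_{loc}(\R^n)$ and satisfies \eqref{weak} for all $\vp\in C_c^\infty(\R^n)$. This is the setting of Ao, Gonz\'alez, Hyder and Wei \cite{AGHW}.

If $p=\frac{n+2\gamma}{n-2\gamma}$, then $f$ is the fractional curvature $Q_\gamma^g=u^{-p}(-\Delta)^\gamma u$ of the metric $g=u^{\frac4{n-2\gamma}}|dx|^2$, see \cite{CG}. Singular metrics of positive fractional curvature are studied in \cite{GMS,JQSX,ACDFGW,JX}. Removability is what gives access to the integral form of the equation, and to the superharmonicity properties proved in \cite{AGHW,CDQ}.

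Two exponents will appear throughout. With $p'=\frac p{p-1}$, set
$$\beta=\frac{2\gamma}{p-1},\qquad q=2\gamma p'=\beta+2\gamma=\beta p .$$
The assumption on $p$ says that $q<n$. We denote by $\capacity$ the Bessel capacity $C_{2\gamma,p'}$, whose critical dimension is $n-q$.

For $\gamma=1$ it is classical that $\Sigma$ is removable exactly when $\capacity(\Sigma)=0$; see \cite{BP,DP}. Isolated singularities for $\gamma\in(0,1)$ were treated by Chen and Quaas \cite{CQ}. For general $\gamma$, the closest result we know is \cite[Theorem 1.5]{AGHW}: a compact set is removable if its Assouad dimension satisfies $\dim_A\Sigma<n-q$. The Assouad dimension can equal $n$ even for a countable set. We first replace it by the smaller Hausdorff and packing dimensions $\dim_H$ and $\dim_P$.

\begin{thm}\label{thm-rem}
Let $\gamma\in(0,\frac n2)$. Assume that $\dim_P\Sigma<n$ and
\begin{equation}\label{mixed}
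\frac{2\gamma}{n-q}\cdot\frac{\dim_H\Sigma}{n-\dim_H\Sigma}+\frac{\beta}{n-\dim_P\Sigma}<1 .
\end{equation}
Then $\Sigma$ is removable. The same is true if $\Sigma$ is a countable union of compact sets with these properties.
\end{thm}

When the two dimensions agree, \eqref{mixed} reads $\dim_H\Sigma<n-q$. When $\dim_H\Sigma=0$, it reads $\dim_P\Sigma<n-\beta$. The second bound has no counterpart for the Laplacian. Our main result is that it is a true obstruction, for every compact set, whenever $\gamma\in(1,2)\cup(3,4)\cup\cdots$.

\begin{thm}\label{thm-non}
Assume that $\sin\pi\gamma<0$. If
$$\dim_P\Sigma>n-\beta,$$
then $\Sigma$ is not removable. More precisely, for some $f$ satisfying \eqref{f} there is a solution that does not belong to $L^p_{loc}(\R^n)$.
\end{thm}

Sets with $\dim_H\Sigma>n-q$ are not removable either, by Lemma \ref{lem-cap} below. Together these results give exact answers to several questions.

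\begin{coro}\label{cor}
Assume that $\sin\pi\gamma<0$, and let $\Sigma\subset\R^n$ be compact.
\begin{itemize}
\item[i.] $\Sigma$ is removable for every $p>\frac n{n-2\gamma}$ if and only if $\dim_H\Sigma=0$ and $\dim_P\Sigma\le2\gamma$.
\item[ii.] $\Sigma$ is removable for some $p>\frac n{n-2\gamma}$ if and only if $\dim_H\Sigma<n-2\gamma$ and $\dim_P\Sigma<n$.
\item[iii.] If $\dim_H\Sigma=0$, then $\Sigma$ is removable when $\dim_P\Sigma<n-\beta$, and is not removable when $\dim_P\Sigma>n-\beta$.
\end{itemize}
\end{coro}

The number $n-\beta$ also marks the range of Assouad dimensions in which the classical criterion survives.

\begin{thm}\label{thm-cap}
Let $\gamma\in(0,\frac n2)$ and $\dim_A\Sigma<n-\beta$. Then $\Sigma$ is removable if and only if $\capacity(\Sigma)=0$.
\end{thm}

\begin{rem}
For each $\kappa\in(n-\beta,n]$ there are Cantor sets with $\dim_H=0$ and $\dim_P=\dim_A=\kappa$. By Theorem \ref{thm-non}, the bound in Theorem \ref{thm-cap} is therefore optimal when $\sin\pi\gamma<0$. Moreover, let $0\le a\le b$ with $a<n-q$ and $b<n-\beta$. The union of a self-similar set of dimension $a$ and a compact set with $\dim_H=0$, $\dim_P=b$ is removable by Theorem \ref{thm-rem}. Hence, apart from the endpoints, no further obstruction can be read from the pair $(\dim_H\Sigma,\dim_P\Sigma)$.
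\end{rem}

The construction behind Theorem \ref{thm-non} has two more consequences.

\begin{thm}\label{thm-ex}
Assume that $\sin\pi\gamma<0$.
\begin{itemize}
\item[i.] For every $\ve>0$ there is a non-removable Cantor set $K$ with $\dim_HK<\ve$ and $\dim_PK<n-\beta$.
\item[ii.] For every $a\in[0,\frac{n+2\gamma}2)$ there are a Cantor set $K$ of Hausdorff dimension $a$ and a complete smooth conformal metric $g$ on $\mathbb S^n\setminus K$ with $C^{-1}\le Q^g_\gamma\le C$.
\end{itemize}
\end{thm}

Part i shows that the first term in \eqref{mixed} cannot be omitted, and that $\dim_A$ cannot be replaced by $\dim_P$ in Theorem \ref{thm-cap}. Part ii contrasts with the Schoen--Yau bound $\frac{n-2}2$ for $\gamma=1$ \cite{SY}. It also contrasts with \cite{GMS}, where smooth singular sets of dimension between $\frac{n-2\gamma}2$ and $\frac{n-2\gamma}2+2$ are excluded for polyhomogeneous metrics of positive curvature.

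The mechanism is the following. If $\sin\pi\gamma<0$, the kernel of $(-\Delta)^\gamma$ is positive off the diagonal; this is the sign responsible for the failure of the maximum principle in \cite{AJS}. Mass of $u$ placed at a very small scale then acts as a positive source at all larger scales, and can balance $u^p$ there. A cube of side $\ell$ holds mass of order $\ell^{n-\beta}$. So what matters is whether $\Sigma$ meets more than $\ell^{\beta-n}$ such cubes for \emph{some} arbitrarily small $\ell$, and this is measured by the packing dimension. In the removability proofs we borrow the dyadic summation near $\Sigma$ from \cite{AGHW}, the partitions of unity from \cite{HP}, and the use of powers of capacitary cut-offs from \cite{BP}.

We do not obtain a criterion for every set and every $p$. We do not know whether \eqref{mixed} is sharp when $0<\dim_H\Sigma<\dim_P\Sigma$. Also, in Theorems \ref{thm-non} and \ref{thm-ex} the coefficient $f$ comes out of the construction, and we do not claim that it can be taken constant. The same caveat applies to the statements of Corollary \ref{cor} that use Theorem \ref{thm-non}.\\

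Section \ref{s-prel} collects some preliminary estimates. Theorem \ref{thm-rem} is proved in Section \ref{s-rem}, and Theorem \ref{thm-non} and Corollary \ref{cor} in Section \ref{s-non}. Section \ref{s-cap} contains the proof of Theorem \ref{thm-cap}, and Section \ref{s-ex} that of Theorem \ref{thm-ex}.

\section{Preliminary estimates}\label{s-prel}

\subsection{Cubes and cut-off functions}

We write $L=(-\Delta)^\gamma$, and $I$ for the Riesz potential of order $2\gamma$, normalized to invert $L$. A cube $Q$ has center $x_Q$ and side $\ell_Q$, and $cQ$ is its concentric dilate. Let $\DD_j$ be the half-open dyadic cubes of side $2^{-j}$, and $\NN_t(E)$ the $t$-neighborhood of $E$. Set
$$H_Q(x)=\frac{\ell_Q^n}{(\ell_Q+|x-x_Q|)^{n+2\gamma}},\qquad k_0=2\lfloor\gamma\rfloor+2 .$$
If $\psi\in C^{k_0}_c(\R^n)$ and $x\notin\supp\psi$, then
\begin{equation}\label{kernel}
L\psi(x)=c_{n,\gamma}\int\frac{\psi(y)\,dy}{|x-y|^{n+2\gamma}},\qquad c_{n,\gamma}=-\frac{4^\gamma\,\Gamma(\frac n2+\gamma)\Gamma(1+\gamma)}{\pi^{\frac n2+1}}\,\sin\pi\gamma .
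\end{equation}

\begin{lem}\label{lem-atom}
If $\psi\in C^{k_0}$ vanishes outside $3Q$ and $|\nabla^k\psi|\le A\ell_Q^{-k}$ for $0\le k\le k_0$, then $|L\psi|\le CAH_Q$.
\end{lem}

\begin{proof}
By scaling, take $\ell_Q=1$. Writing $L=(-\Delta)^{\gamma-\lfloor\gamma\rfloor}(-\Delta)^{\lfloor\gamma\rfloor}$ gives $|L\psi|\le CA$. Outside $4Q$ use \eqref{kernel}.
\end{proof}

By mollification, \eqref{weak} then holds for $\vp\in C_c^{k_0}(\R^n\setminus\Sigma)$. Testing with a bump function, we get
\begin{equation}\label{local}
\int_Qu^p\,dx\le C\int_{\R^n}uH_Q\,dx\qquad\text{whenever }\overline{3Q}\cap\Sigma=\emptyset .
\end{equation}
Let $\WW_j(\Sigma)$ be the family of cubes of $\DD_j$ that satisfy $\overline{3Q}\cap\Sigma=\emptyset$ while their parent does not. These Whitney cubes partition $\R^n\setminus\Sigma$. A point lying in a cube of $\WW_j(\Sigma)$ is at distance between $2^{-j}$ and $C2^{-j}$ from $\Sigma$.

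\subsection{Capacity and dimension}

Since $q<n$, the capacity $\capacity$ has the same null sets as the Riesz capacity $\inf\{\|g\|_{p'}^{p'}:g\ge0,\ Ig\ge1\text{ on }E\}$. It vanishes if $\dim_HE<n-q$ and is positive if $\dim_HE>n-q$; see \cite[Section 5.1]{AH}. We recall from \cite[Chapter 3]{F} that $\dim_P$ is countably stable and lies between $\dim_H$ and the upper box dimension. A set with $\dim_PE<b$ is covered by countably many closed sets of upper box dimension less than $b$. Finally, if $\kappa>\dim_AE$, then for $0<t\le r$ the part of $E$ in any ball of radius $r$ is covered by $C(r/t)^\kappa$ balls of radius $t$.

The next two lemmas are standard.

\begin{lem}\label{lem-Lp}
Let $\capacity(\Sigma)=0$. If a solution $u$ belongs to $L^p_{loc}(O)$ for an open set $O$, then \eqref{weak} holds for all $\vp\in C_c^\infty(O)$.
\end{lem}

\begin{proof}
By smooth truncation of Bessel potentials \cite[Section 3.3]{AH}, there are smooth functions $0\le\eta_k\le1$, equal to $1$ near $\Sigma$, which tend to zero in $H^{2\gamma,p'}(\R^n)$ and almost everywhere. Test with $\vp(1-\eta_k)$. We have $\int fu^p\vp\eta_k\to0$ by dominated convergence. Also $L(\vp\eta_k)\to0$ in $L^{p'}$. Outside a compact neighborhood of $\supp\vp$ in $O$, \eqref{kernel} gives $|L(\vp\eta_k)|\le o(1)\jx^{-n-2\gamma}$. Hence $\int uL(\vp\eta_k)\to0$.
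\end{proof}

\begin{lem}\label{lem-cap}
If $\capacity(\Sigma)>0$, then $\Sigma$ is not removable, even for $f\equiv1$.
\end{lem}

\begin{proof}
Let $\nu\neq0$ be the Riesz capacitary measure of $\Sigma$ \cite[Section 2.2]{AH}. Then $I\nu\in L^p$, and $\nu(E)$ is at most the Riesz capacity of $E$ for every compact $E$. By a theorem of Maz'ya and Verbitsky \cite{MV}, the latter property implies $I[(I\nu)^p]\le CI\nu$ a.e. For small $\ve$, the iterates $u_0=0$, $u_{k+1}=I(u_k^p)+\ve I\nu$ therefore increase and stay below $2\ve I\nu$. Their limit belongs to $L^p$ and solves $Lu=u^p+\ve\nu$.
\end{proof}

\section{Removable singularities}\label{s-rem}

Here we prove Theorem \ref{thm-rem}. The test function is obtained from a covering of the singular set. It starts to decay well before the scale of the covering cubes is reached, at a rate just below $2\gamma$.

\begin{proof}[Proof of Theorem \ref{thm-rem}]
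\emph{Step 1: localization.} Since $\dim_H\le\dim_P$, condition \eqref{mixed} implies that the Hausdorff dimension is less than $n-q$. Thus $\capacity(\Sigma)=0$. Let $u$ be a solution, and let $S\subset\Sigma$ be the compact set of points near which $u^p$ is not integrable. By Lemma \ref{lem-Lp}, $u$ is a solution in $\R^n\setminus S$, and it is enough to show that $S$ is empty.

Suppose it is not. By Baire's theorem there are a ball $D$ centered at some $z\in S$, and numbers $a,b\in(0,n)$ with
\begin{equation}\label{ab}
\frac{2\gamma a}{n-q}<(n-a)\Big(1-\frac\beta{n-b}\Big),
\end{equation}
such that $K=S\cap\overline D$ has $\mathcal H^a(K)=0$ and meets at most $C2^{bj}$ cubes of $\DD_j$ for each $j\ge0$. In particular $\ve_0:=(n-b-\beta)/p'>0$. Fix $\zeta\in C_c^\infty(D)$ with $0\le\zeta\le1$ and $\zeta=1$ near $z$.

Let $U_j$ be the union of the cubes of $\WW_j(S)$ that meet $\supp\zeta$. For large $j$ it lies in $\NN_{C2^{-j}}(K)$, so $|U_j|\le C2^{-(n-b)j}$. Summing \eqref{local} gives $\int_{U_j}u^p\le C2^{2\gamma j}$. By H\"older's inequality, $\int_{U_j}u\le C2^{-\ve_0j}$. As $|S|=0$, for small $t$ we obtain
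\begin{equation}\label{mass}
\int_{\supp\zeta\,\cap\,\NN_t(K)}u\,dx\le Ct^{\ve_0}.
\end{equation}

By \eqref{ab} we can choose $\lambda>\frac a{n-q}$ and $\vartheta\in(\frac\beta{n-b},1)$ with $2\gamma\lambda<(n-a)(1-\vartheta)$. Then we choose $\alpha\in(0,2\gamma)$ so close to $2\gamma$ that
\begin{equation}\label{alpha}
2\gamma-\alpha<\ve_0,\qquad q-\alpha<\vartheta(n-b).
\end{equation}

\emph{Step 2: the weight.} Given a large integer $k_*$, cover $K$ by finitely many dyadic cubes of side at most $2^{-k_*}$, with $\sum\ell_Q^a\le1$. At most $2^{ak}$ of them belong to $\DD_k$; let $K_k$ be the part of $K$ that these cover. Unless otherwise stated, constants do not depend on this covering.

For $j\ge\lambda k$, let $\cA_{j,k}$ be the cubes of $\DD_j$ that meet $K_k$, and put $\cA_j=\bigcup_{k\le j/\lambda}\cA_{j,k}$. Take cut-offs $0\le\xi_Q\le1$, equal to $1$ on $2Q$ and supported inside $3Q$, by rescaling a fixed one. Set
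$$\eta_j=1-\prod_{Q\in\cA_j}(1-\xi_Q)=\sum_{Q\in\cA_j}\psi_Q,\qquad \psi_Q=\xi_Q\prod_{Q'<Q}(1-\xi_{Q'}),$$
where $\cA_j$ has been ordered in any way. Define
$$v_j=\sum_{i\le j}\eta_i,\qquad\phi_j=2^{-\alpha v_j},\qquad\phi_Q=\phi_j(x_Q)\quad\text{for }Q\in\cA_j .$$
We have $0\le\eta_i\le1$ and $|\nabla^k\eta_i|\le C2^{ik}$. Therefore $|v_j(x)-v_j(y)|\le C+\log_2(1+2^j|x-y|)$, that is,
\begin{equation}\label{harnack}
\phi_j(y)\le C\phi_j(x)\,(1+2^j|x-y|)^\alpha .
\end{equation}
If $Q\in\cA_{j,k}$, its ancestor in $\DD_i$ belongs to $\cA_i$ for $\lambda k\le i\le j$. Hence
\begin{equation}\label{decay}
\phi_Q\le2^{-\alpha(j-\lambda k)}\qquad\text{for }Q\in\cA_{j,k}.
\end{equation}

We claim that
\begin{equation}\label{cost}
\sum_j\Big(2^{qj}\sum_{Q\in\cA_j}\phi_Q|Q|\Big)^{1/p'}\le C,\qquad\sum_j\sum_{Q\in\cA_j}|Q|\le C .
\end{equation}
The second bound holds because all these cubes meet $K$. For the first, let $S_{j,k}=2^{qj}\sum_{Q\in\cA_{j,k}}\phi_Q|Q|$. If $j\le k$, then $\cA_{j,k}$ has at most $2^{ak}$ elements, and \eqref{decay} gives
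$$S_{j,k}\le2^{-(\lambda(n-q)-a)k}\,2^{-(n-q+\alpha)(j-\lambda k)}.$$
If $j>k$, the total volume of $\cA_{j,k}$ is at most $2^{-(n-a)k}$ and at most $C2^{-(n-b)j}$. Taking a geometric mean of these two bounds,
$$S_{j,k}\le C\,2^{-((n-a)(1-\vartheta)-\alpha\lambda)k}\,2^{-(\vartheta(n-b)-q+\alpha)j}.$$
By the choice of parameters, $\sum_{j,k}S_{j,k}^{1/p'}\le C$, which proves the claim.

\emph{Step 3: the test function.} Fix an integer $m$ such that $m':=m-k_0\ge\max\{n+2\gamma,m/p\}$. For large $J$ the family $\cA_J$ covers $K$, so
$$\vp_J=\zeta^m\phi_{J-1}(1-\eta_J)$$
belongs to $C_c^\infty(\R^n\setminus S)$. With the smooth function $h(t)=(1-2^{-\alpha t})/t$ we have $\phi_j-\phi_{j-1}=-\phi_{j-1}h(\eta_j)\eta_j$. Consequently
$$\vp_J=\zeta^m+\sum_{j\le J}\sum_{Q\in\cA_j}\zeta^m\delta_Q,$$
where $\delta_Q=-\phi_{j-1}h(\eta_j)\psi_Q$ for $j<J$ and $\delta_Q=-\phi_{J-1}\psi_Q$ for $j=J$. By \eqref{harnack},
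$$|\nabla^k(\zeta^m\delta_Q)|\le C\ell_Q^{-k}\phi_Q\sup_{3Q}\zeta^{m'},\qquad0\le k\le k_0 .$$
For every $x$ we have $\sup_{3Q}\zeta\le\zeta(x)+C\min\{1,\ell_Q+|x-x_Q|\}$. Since $m'\ge n+2\gamma$,
$$H_Q(x)\min\{1,\ell_Q+|x-x_Q|\}^{m'}\le C|Q|\jx^{-n-2\gamma}.$$
Lemma \ref{lem-atom} and \eqref{cost} now yield
\begin{equation}\label{Lphi}
|L\vp_J|\le C\jx^{-n-2\gamma}+C\zeta^{m'}G,\qquad G=\sum_{j\le J}\sum_{Q\in\cA_j}\phi_QH_Q .
\end{equation}

To estimate $G(x)$, let $i$ be the largest index $\le J$ with $\eta_i(x)>0$, or $i=0$ if there is none. Then $\phi_j(x)=\phi_J(x)$ for $i\le j\le J$, and $\phi_j(x)\le2^{\alpha(i-j)}\phi_J(x)$ for $j\le i$. Using \eqref{harnack} and $\alpha<2\gamma$ twice, we get
\begin{equation}\label{coarse}
\sum_{j\le i}\sum_{Q\in\cA_j}\phi_QH_Q(x)\le C\sum_{j\le i}2^{2\gamma j}\phi_j(x)\le C2^{2\gamma i}\phi_J(x).
\end{equation}
If $i=0$ the left side is empty. Otherwise $x\in3P$ for some $P\in\cA_i$, and $\phi_J(x)\le C\phi_P$. For $j>i$ and $Q\in\cA_j$, \eqref{harnack} gives $\phi_Q\le C\phi_J(x)(1+2^j|x-x_Q|)^\alpha$. Altogether $G\le C\phi_J^{1/p}\,\widetilde G$, where
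$$\widetilde G(x)=\sum_j\sum_{Q\in\cA_j}\phi_Q^{1/p'}\,2^{2\gamma j}\,(1+2^j|x-x_Q|)^{-n-2\gamma+\alpha/p}.$$
The last exponent is less than $-n$. So the $L^{p'}$ norm of the $j$-th inner sum is at most $C(2^{qj}\sum_{Q\in\cA_j}\phi_Q|Q|)^{1/p'}$, and $\|\widetilde G\|_{p'}\le C$ by \eqref{cost}.

\emph{Step 4: conclusion.} On $\{\eta_J=0\}$ we have $\vp_J=\zeta^m\phi_J$, and hence $\zeta^{m'}G\le C\vp_J^{1/p}\widetilde G$. On $\{\eta_J>0\}\subset\NN_{C2^{-J}}(K)$ we have $i=J$, so \eqref{coarse} and \eqref{decay} give $G\le C'2^{(2\gamma-\alpha)J}$. Here $C'$ depends on the covering but not on $J$. From \eqref{weak}, \eqref{Lphi} and \eqref{mass},
$$\int u^p\vp_J\,dx\le C+C\Big(\int u^p\vp_J\,dx\Big)^{1/p}+CC'2^{(2\gamma-\alpha-\ve_0)J}.$$
The last term tends to zero by \eqref{alpha}. Thus $\int u^p\vp_J\le C$ for large $J$. Outside $\NN_{C2^{-\lambda k_*}}(K)$ we have $\vp_J=\zeta^m$. Letting $k_*\to\infty$ we find $\int u^p\zeta^m<\infty$, which contradicts $z\in S$.
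\end{proof}

\section{Non-removable singularities}\label{s-non}

In this section $\sin\pi\gamma<0$, so $\gamma>1$ and the constant in \eqref{kernel} is positive. We set $\sigma=n-\beta$.

\subsection{Solutions attached to a tree}

Fix an integer $M\ge5$ with $M^\sigma\ge4$, and work with half-open $M$-adic cubes. A \emph{tree} is a family $\TT=\bigcup_{j\ge0}\TT_j$, where $\TT_0$ consists of one unit cube $Q_0$, and $\TT_{j+1}$ is obtained by selecting at least one child of each cube of $\TT_j$. We require that the cubes $5Q'$ be disjoint as $Q'$ runs over the selected children of a given cube. From now on, ``child'' refers to these. The triples of the cubes of $\TT_j$ are then disjoint, and $3Q'\subset\frac32Q$ if $Q'$ is a child of $Q$. The limit set of the tree is $K=\bigcap_j\bigcup_{Q\in\TT_j}\overline Q$.

Given masses $\mu_Q>0$, put
$$\theta_Q=\mu_Q\ell_Q^{-\sigma},\qquad\nu_Q=\theta_Q^{-1/p'}\mu_Q .$$
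We think of $\nu_Q$ as the part of $\mu_Q$ that is spent in $Q$. For $\Lambda\ge2^{p'}$, the masses are called \emph{$\Lambda$-admissible} if:
\begin{itemize}
\item[(T1)] $\theta_Q\ge\Lambda$ for all $Q\in\TT$;
\item[(T2)] the masses of the children of $Q$ add up to $\mu_Q-\nu_Q$, and each is at least $\mu_Q/(4M^n)$;
\item[(T3)] $\sum_{Q\in\TT_j}\mu_Q\to0$ as $j\to\infty$.
\end{itemize}
Note that $\nu_Q\le\mu_Q/2$, and that (T2) and (T3) give $\mu_Q=\sum_{P\in\TT,\,P\subset Q}\nu_P$.

Fix a smooth $\Psi\ge0$ with integral one, supported in $[-1,1]^n$ and positive on $[-\frac34,\frac34]^n$. Define
$$u_0=\sum_{Q\in\TT}\nu_Q\Psi_Q,\qquad\Psi_Q(x)=\ell_Q^{-n}\Psi\Big(\frac{x-x_Q}{\ell_Q}\Big).$$
This function is integrable, vanishes outside $2Q_0$, and is smooth outside $K$.

\begin{prop}\label{prop-tree}
There is $\Lambda_0=\Lambda_0(n,\gamma,p)$ with the following property. Let the masses be $\Lambda$-admissible with $\Lambda\ge\Lambda_0$. Let $w>0$ be smooth and bounded, with $Lw$ comparable to $w^p$ and $w^p\ge c\jx^{-n-2\gamma}$. Then $u=u_0+w$ satisfies
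$$C^{-1}u^p\le Lu\le Cu^p\quad\text{in }\R^n\setminus K .$$
Moreover $u\notin L^p_{loc}(\R^n)$, and $u\ge c\dist(\cdot,K)^{-\beta}$ in $3Q_0\setminus K$.
\end{prop}

\begin{proof}
Let $T_Q=\mu_Q\ell_Q^{-n-2\gamma}=\theta_Q\ell_Q^{-q}$. The definition of $\nu_Q$ was made so that $\nu_Q\ell_Q^{-n}=T_Q^{1/p}$. By (T2), for each child $Q'$ of $Q$,
\begin{equation}\label{geom}
2T_Q\le T_{Q'}\le M^{n+2\gamma}T_Q .
\end{equation}
The series $Lu_0=\sum\nu_PL\Psi_P$ converges locally uniformly outside $K$, by \eqref{kernel}. Outside $3Q_0$ we have $u=w$ and $0\le Lu_0\le C\jx^{-n-2\gamma}$, so the required inequalities hold there.

Let $x\in3Q_0\setminus K$, and let $Q$ be the smallest cube of $\TT$ with $x\in3Q$. Only $Q$ and its ancestors contribute to $u_0(x)$, so \eqref{geom} gives $u(x)\le CT_Q^{1/p}$. The reverse inequality $u(x)\ge cT_Q^{1/p}$ comes from the term of the parent of $Q$, or from $w$ if $Q=Q_0$.

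We split $\sum\nu_PL\Psi_P(x)$ into three parts.

\emph{The cube $Q$ and its ancestors.} By Lemma \ref{lem-atom}, (T1) and \eqref{geom}, their contribution has modulus at most
$$C\sum_{P\supset Q}\nu_P\ell_P^{-n-2\gamma}\le C\Lambda^{-1/p'}\sum_{P\supset Q}T_P\le C_1\Lambda^{-1/p'}T_Q,$$
with $C_1=C_1(n,\gamma)$.

\emph{The strict descendants of $Q$.} Their total mass $\sum\nu_P$ lies in $[\mu_Q/2,\mu_Q]$, and their supports are at distance between $\ell_Q/(2M)$ and $3\sqrt n\,\ell_Q$ from $x$. By \eqref{kernel}, they contribute between $c_1T_Q$ and $CT_Q$, with $c_1=c_1(n,\gamma)>0$.

\emph{The remaining cubes.} Their contribution is non-negative. Those whose last common ancestor with $Q$ is $A$ have total mass at most $\mu_A$, and their supports are at distance at least $2\ell_A/M$ from $x$. They contribute at most $CT_A$. By \eqref{geom}, the sum over $A$ is at most $CT_Q$.

Choose $\Lambda_0\ge2^{p'}$ with $C_1\Lambda_0^{-1/p'}\le c_1/2$. Since $0<Lw\le C$ and $T_Q\ge1$, both $Lu(x)$ and $u(x)^p$ are comparable to $T_Q$.

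As $\dist(x,K)\ge\ell_Q/M$ and $T_Q^{1/p}\ge\ell_Q^{-\beta}$, the lower bound for $u$ follows. Finally, $u\ge\sum_{Q\in\TT_j}\nu_Q\Psi_Q$, and the terms of this sum have disjoint supports. At most half of the mass is spent in each generation. Hence
$$\int_{3Q_0}u^p\,dx\ge c\sum_{Q\in\TT_j}T_Q\ell_Q^n=cM^{2\gamma j}\sum_{Q\in\TT_j}\mu_Q\ge c\Big(\frac{M^{2\gamma}}2\Big)^j\mu_{Q_0},$$
which tends to infinity with $j$.
\end{proof}

An admissible choice is $w=I(\jx^{-q})$. Indeed $2\gamma<q<n$, so $w$ is comparable to $\jx^{-\beta}$. Thus, by taking $f=u^{-p}Lu$, we see that \emph{no compact set containing the limit set of a tree with $\Lambda_0$-admissible masses is removable}.

\subsection{Proof of Theorem \ref{thm-non}}

Choose $s$ with $\sigma<s<\dim_P\Sigma$, and take $M$ so large that also $M^{s-\sigma}>2\cdot5^n$. Call an $M$-adic cube $Q$ \emph{rich} if $\dim_P(\Sigma\cap Q)>s$. Some unit cube $Q_0$ is rich, and every rich cube has a rich subcube in the next generation. Moreover:
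\begin{equation}\label{rich}
\text{a rich $Q$ has at least $M^{sk}$ rich subcubes of side $M^{-k}\ell_Q$, for infinitely many $k$.}
\end{equation}
To see this, remove from $\Sigma\cap Q$ the countably many cubes that are not rich. What remains has packing dimension, and hence upper box dimension, greater than $s$. In each generation it is covered by rich cubes.

We build a tree of rich cubes, starting from $\mu_{Q_0}=\Lambda=\Lambda_0$. Its limit set will be contained in $\Sigma$. Put $\Lambda_1=4M^n\Lambda$. Call a cube \emph{low} if $\theta_Q<\Lambda_1$, and \emph{high} otherwise.

A low cube receives a single rich child $Q'$, with mass $\mu_Q-\nu_Q$. Then $\theta_{Q'}\ge\frac12M^\sigma\theta_Q\ge2\theta_Q$. So (T1) is preserved, and a high cube is reached after finitely many steps. For a high cube, any splitting that obeys (T2) preserves (T1).

Suppose that a high cube $Q$ has just been reached from a low one. Take a large $k$ as in \eqref{rich}. We assign weights $W$ to the rich subcubes of $Q$, from depth $k$ upwards, starting with $W=1$ at depth $k$. For a rich cube $P$ of smaller depth, divide its rich subcubes in the next generation into $5^n$ classes, according to their position modulo $5$. Choose a class with the largest total weight $W'$, and discard its members of weight less than $W'/(2M^n)$. The other members are the prospective children of $P$, and $W(P)$ is the sum of their weights. Since $W(P)\ge W'/2$, induction gives
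$$W(Q)\ge(2\cdot5^n)^{-k}M^{sk}.$$

Now descend from $Q$. At each high cube $P$, give the prospective child $P'$ the mass $(\mu_P-\nu_P)W(P')/W(P)$; this obeys (T2). Stop as soon as a low cube is met. A cube $P$ of depth $k$ reached in this way has $\mu_P\le\mu_Q/W(Q)$, and therefore
$$\theta_P\le\theta_Q\,(2\cdot5^nM^{\sigma-s})^k<\Lambda_1$$
if $k$ is large enough. So every branch reaches a low cube by depth $k$. From each of these low cubes we start again.

Each round of this procedure produces finitely many cubes. It begins at a low cube, where at least the fraction $\Lambda_1^{-1/p'}$ of the mass is spent. After $i$ rounds the total remaining mass is at most $(1-\Lambda_1^{-1/p'})^i\mu_{Q_0}$, which proves (T3). Proposition \ref{prop-tree} completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Part iii follows from Theorems \ref{thm-rem} and \ref{thm-non}. As $p$ decreases to $\frac n{n-2\gamma}$, the numbers $n-q$ and $n-\beta$ decrease strictly to $0$ and $2\gamma$. So part i follows from part iii and Lemma \ref{lem-cap}.

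For part ii, note that $n-q<n-2\gamma$ and $n-\beta<n$ for every $p$. The two conditions are therefore necessary, by Lemma \ref{lem-cap} and Theorem \ref{thm-non}. If they hold, the left side of \eqref{mixed} tends to $\frac{2\gamma}{n-2\gamma}\cdot\frac{\dim_H\Sigma}{n-\dim_H\Sigma}<1$ as $p\to\infty$.
\end{proof}

\section{Assouad dimension and capacity}\label{s-cap}

In this section $\gamma\in(0,\frac n2)$ is arbitrary and $\dim_A\Sigma<\kappa<n-\beta$. We first show that mass cannot accumulate as it did in Section \ref{s-non}.

\begin{lem}\label{lem-morrey}
Every solution satisfies $\int_{B(x_0,r)}u\,dx\le Cr^{n-\beta}$ for all $x_0\in\R^n$ and $r>0$.
\end{lem}

\begin{proof}
We may take $r=2^{-J}$. Let $w(x)=(1+|x-x_0|/r)^{-n-2\gamma}$ and $X=\int uw<\infty$. For $j\ge J$,
$$\sum_{Q\in\DD_j}w(x_Q)H_Q(y)\le C2^{2\gamma j}w(y).$$
This is seen by treating separately the cubes with $|x_Q-y|\le\frac12(r+|y-x_0|)$, where $w(x_Q)\le Cw(y)$, and the others, where $H_Q(y)\le C|Q|r^{-n-2\gamma}w(y)$.

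Let $U_J$ be the union of the cubes of $\DD_J$ with $\overline{3Q}\cap\Sigma=\emptyset$. For $j>J$, let $U_j$ be the union of $\WW_j(\Sigma)$. These sets cover $\R^n$ up to the null set $\Sigma$. By \eqref{local}, $\int_{U_j}u^pw\le C2^{2\gamma j}X$. By the choice of $\kappa$, $\int_{U_j}w\le Cr^\kappa2^{-(n-\kappa)j}$. H\"older's inequality gives
$$X\le CX^{1/p}\sum_{j\ge J}\big(r^\kappa2^{-(n-\kappa-\beta)j}\big)^{1/p'}\le CX^{1/p}\,r^{(n-\beta)/p'}.\qedhere$$
\end{proof}

Let $\mathcal Q$ be the family of dyadic cubes of side at most $1$ that meet $\Sigma$. Since $\kappa<n$, it satisfies the Carleson condition
\begin{equation}\label{carleson}
\sum_{Q\in\mathcal Q,\,Q\subset P}|Q|\le C|P|\quad\text{for every dyadic cube }P .
\end{equation}
Applying this to the maximal cubes contained in the level sets of a function $F\ge0$ gives $\sum_{\mathcal Q}|Q|\inf_QF\le C\int F$. If $\mathcal M$ is the Hardy--Littlewood maximal operator, it follows that
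\begin{equation}\label{embed}
\sum_{Q\in\mathcal Q}|Q|\inf_Q(\mathcal Mh)^r\le C\|h\|_r^r,\qquad1<r<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-cap}]
By Lemmas \ref{lem-Lp} and \ref{lem-cap}, it remains to prove that $\capacity(\Sigma)=0$ implies $u\in L^p_{loc}(\R^n)$.

There is $g\ge0$ in $L^{p'}$ with $Ig=\infty$ on $\Sigma$. For $Q\in\mathcal Q$ set $\omega_Q=\min\{1,\ell_Q^{2\gamma-n}\int_{3Q}g\}$. As $q<n$, the divergence of $Ig(x)$ comes from a neighborhood of $x$. Together with \eqref{embed} this gives
\begin{equation}\label{omega}
\sum_{Q\ni x}\omega_Q=\infty\quad\text{for all }x\in\Sigma,\qquad\sum_{Q\in\mathcal Q}\omega_Q^{p'}\ell_Q^{n-q}<\infty .
\end{equation}
Given $j_*\ge0$, define
$$v_j=\sum_{Q\in\mathcal Q,\ 2^{-j}\le\ell_Q\le2^{-j_*}}\omega_Q\xi_Q,$$
with $\xi_Q$ as in Section \ref{s-rem}. By compactness there is $J$ with $v_J>1$ on $\Sigma$. Below, sums over $Q$ run over the cubes appearing in $v_J$, and constants do not depend on $j_*$ or $J$.

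Fix an integer $m$ with $m':=m-1-k_0>\max\{2\gamma,p',m/p\}$. Let $F(t)=(1-t)_+^m$ and $\chi=(1-v_J)_+$. Take a ball $B$ containing the $1$-neighborhood of all the cubes $3Q$, $Q\in\mathcal Q$, and a cut-off $\zeta\ge0$ equal to $1$ on $B$. Then $\vp=\zeta F(v_J)$ is an admissible test function, and $\vp=\zeta+\sum\delta_Q$, where for $Q\in\DD_j$
$$\delta_Q=\omega_Q\xi_Q\int_0^1F'\big(v_{j-1}+t(v_j-v_{j-1})\big)\,dt .$$
Since $|\nabla^kv_j|\le C2^{jk}$ for $k\ge1$, Lemma \ref{lem-atom} gives
$$|L\delta_Q|\le C\omega_Q\chi_Q^{m'}H_Q,\qquad\chi_Q=\sup_{3Q}(1-v_{j-1})_+ .$$

We compare $\chi_Q$ with $\chi(x)$. Let $\omega_l^*(x)$ be the largest $\omega_P$ among the cubes $P\in\DD_l$ appearing in $v_J$ with $|x-x_P|\le C_22^{-l}$, or zero if there is none. Here $C_2=C_2(n)$ is large. Define the integer $i=i(x,Q)\le j$ by $2^{-i}\le\ell_Q+|x-x_Q|<2^{1-i}$. For $y\in3Q$,
$$v_{j-1}(y)\ge v_{i-1}(y)\ge v_{i-1}(x)-C\sum_{l<i}2^{l-i}\omega_l^*(x)\ge v_J(x)-Ce_i(x),$$
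where $e_i=\sum_l\min\{1,2^{l-i}\}\,\omega_l^*$. Hence $\chi_Q\le\chi(x)+Ce_i(x)$. By \eqref{carleson}, the sum of $H_Q(x)$ over the cubes with a given value of $i(x,Q)$ is at most $C2^{2\gamma i}$. Since $0<2\gamma<m'$, Young's inequality for sequences gives
$$\sum_{i\in\mathbb Z}2^{2\gamma i}e_i^{m'}\le C\sum_l2^{2\gamma l}(\omega_l^*)^{m'}.$$
Outside $B$ we have $\sum H_Q\le C\jx^{-n-2\gamma}$. We conclude that
$$|L\vp|\le C\jx^{-n-2\gamma}+C\,\mathbf 1_B\,\chi^{m'}\sum_Q\omega_QH_Q+C\sum_l2^{2\gamma l}(\omega_l^*)^{m'}.$$

Integrate against $u$. By Lemma \ref{lem-morrey} and \eqref{omega}, the last term contributes at most
$$C\sum_Q\omega_Q^{m'}\ell_Q^{n-\beta-2\gamma}\le C\sum_Q\omega_Q^{p'}\ell_Q^{n-q}\le C .$$
For the middle term let $h=\mathbf 1_B\,u\chi^{m'}$, so that $h^p\le u^p\vp$. We have $\int hH_Q\le C\ell_Q^{n-2\gamma}\inf_Q\mathcal Mh$. By H\"older's inequality and \eqref{embed},
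$$\sum_Q\omega_Q\int hH_Q\,dx\le C\Big(\sum_Q\omega_Q^{p'}\ell_Q^{n-q}\Big)^{1/p'}\|h\|_p\le C\Big(\int u^p\vp\,dx\Big)^{1/p}.$$
Thus \eqref{weak} gives $\int u^p\vp\le C+C(\int u^p\vp)^{1/p}$, and so $\int u^p\vp\le C$. Since $\vp=1$ on $B\setminus\NN_{C2^{-j_*}}(\Sigma)$, letting $j_*\to\infty$ proves that $u\in L^p(B)$.
\end{proof}

\section{Cantor sets and complete metrics}\label{s-ex}

We return to the notation of Section \ref{s-non}. Take $M$ to be a multiple of $5$ with $M^\sigma\ge4$ and $N:=(M/5)^n\ge2M^\sigma$. Let $\Lambda\ge\Lambda_0$ and $\Lambda_1=4M^n\Lambda$.

Consider trees in which all cubes of $\TT_j$ have the same number $k_j\in\{1,N\}$ of children, and the mass is divided equally. Then (T2) holds. Let $N_j$ be the number of cubes in $\TT_j$, let $\mathsf m_j$ be their total mass, and let $\theta_j$ be their common value of $\theta_Q$. Starting from $\theta_0=\mathsf m_0=\Lambda$,
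\begin{equation}\label{rec}
\theta_{j+1}=\frac{M^\sigma}{k_j}\,(1-\theta_j^{-1/p'})\,\theta_j,\qquad\mathsf m_{j+1}=(1-\theta_j^{-1/p'})\,\mathsf m_j,\qquad N_j=\frac{\mathsf m_j}{\theta_j}M^{\sigma j}.
\end{equation}
With $\rho_j=\frac{\log N_j}{j\log M}$, the mass distribution principle for the uniform measure on $K$ and the obvious coverings give
$$\dim_HK=\liminf\rho_j,\qquad\dim_PK\le\limsup\rho_j .$$

The \emph{standard rule} is to take $k_j=N$ if $\theta_j\ge\Lambda_1$, and $k_j=1$ otherwise. Condition (T1) is preserved by this rule, and by the choice $k_j=1$ at any level. Call a level \emph{good} if $\theta_j\le M^\sigma\Lambda_1$. Under the standard rule, $\theta_j$ is at least halved at each level that is not good, and a good level is followed by a good level. At each good level $\mathsf m_j$ loses a fixed fraction of its value. So (T3) holds as soon as there are infinitely many good levels, and then $K$ is a Cantor set.

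\begin{proof}[Proof of Theorem \ref{thm-ex}]
\emph{Part i.} Fix $\tau\in(0,1)$ with $\tau\sigma<\ve$, and integers $J_i$ with $J_{i+1}/J_i\to\infty$. Take $k_j=1$ for $J_i\le j\le J_i/\tau$, and use the standard rule at all other levels.

Since $\theta_j\le\Lambda M^{\sigma j}$, there is $C_\tau$ such that, for large $i$, all levels between $C_\tau J_i$ and $J_{i+1}$ are good. It follows that a fixed positive proportion of the first $j$ levels is good, for all large $j$. Hence $\mathsf m_j\le CM^{-\delta j}$ for some $\delta>0$, and \eqref{rec} gives $\dim_PK\le\sigma-\delta$. At $j=\lfloor J_i/\tau\rfloor$ we have $N_j=N_{J_i}\le M^{\sigma J_i}$, so $\dim_HK\le\tau\sigma$. By Proposition \ref{prop-tree}, $K$ is not removable.

\emph{Part ii.} Take $p=\frac{n+2\gamma}{n-2\gamma}$, so that $\beta=\frac{n-2\gamma}2$ and $\sigma=\frac{n+2\gamma}2$. Define $\delta$ by $M^{-\delta}=1-\Lambda^{-1/p'}$, and choose $\Lambda$ so large that $\sigma-\delta>a$. By \eqref{rec}, $\rho_j\ge\sigma-\delta-O(1/j)$ at every good level.

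We proceed in stages. In stage $i$, follow the standard rule until a new good level has been passed. Then take $k_j=1$ until $\rho_j\le a+1/i$. There are infinitely many good levels, and $\liminf\rho_j\le a$. A step with $k_j=1$ lowers $\rho_j$ by $O(1/j)$. A step of the standard rule at a level that is not good has $k_j=N$, and gives $\rho_{j+1}\ge\min\{\rho_j,\sigma\}$. Therefore $\liminf\rho_j=a$.

Apply Proposition \ref{prop-tree} with $w=\jx^{2\gamma-n}$, for which $Lw$ is a positive multiple of $w^p$. The metric $g=u^{\frac4{n-2\gamma}}|dx|^2$ has $C^{-1}\le Q^g_\gamma\le C$. It is round outside $2Q_0$, so it extends smoothly to $\mathbb S^n\setminus K$. Near $K$ we have $u^{\frac2{n-2\gamma}}\ge c/\dist(\cdot,K)$, and hence $g$ is complete.
\end{proof}

\end{document}
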